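# The central Weyl involution of a Fano–Mukai fourfold of genus 10 fixes a conic and a sextic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $V$ be a Fano–Mukai fourfold of genus 10 and let $\tau\in\operatorname{Aut}(V)\setminus\operatorname{Aut}^0(V)$ be an involution. The main theorem of Zaidenberg's paper [Z] states that $\tau$ fixes two rational sextics and that the $\tau$-invariant lines sweep out a smooth scroll spanning $\mathbb P^{12}$. We show that this is false for every pair $(V,\tau)$, and we give a short proof of the correct statement. The fixed locus consists of a conic and a rational normal sextic. The scroll has degree 12, spans a $\mathbb P^9$, and is singular along the conic. We also show that $\tau$ is linearizable.

## 1. Known results and statement

We work over $\mathbb C$. A *Fano–Mukai fourfold of genus 10* is a smooth Fano fourfold $V$ with $\operatorname{Pic}V=\mathbb ZH$, $-K_V=2H$ and $H^4=18$. We embed it in $\mathbb P^{12}$ by $|H|$.

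Let $G$ be the simple group of type $\mathrm G_2$, with Lie algebra $\mathfrak g$ and Killing form $\kappa$. Let $\Omega\subset\mathbb P\mathfrak g=\mathbb P^{13}$ be the adjoint variety, the five-dimensional closed orbit of a long root vector. We use two published results, which also underlie the formulation of the theorem in [Z].

* **Mukai** [Mu, Theorem 2], see also [Me]. The fourfold $V$ is a smooth hyperplane section $\Omega\cap\{\kappa(h,\cdot)=0\}$ for some $h\in\mathfrak g\setminus\{0\}$.
* **Prokhorov–Zaidenberg** [PZ22, Theorem A]. The group $\operatorname{Aut}(V)$ is the stabilizer of $[h]$ in $G$. It contains an involution outside $\operatorname{Aut}^0(V)$.

The problem of describing these involutions was posed in [PZ18, Problem 15.4]. The only treatment I know is [Z, Theorem 0.1], and I know of no correction to it. That theorem first asserts that $\tau$ is a *central Weyl involution*. This means that $\tau$ is conjugate in $G$ to the image of $-1\in W$ under a splitting $N_G(T)\cong T\rtimes W$, where $T$ is a maximal torus and $W$ is the Weyl group.

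It then asserts that $V^\tau$ is a disjoint union of two smooth rational curves $E^\pm$, and that the $\tau$-invariant lines are the rulings of a scroll $\Pi$. These assertions are true. The remaining ones are listed below.

| | Stated in [Z] | Proved here |
|---|---|---|
| $E^-$ | sextic spanning $\mathbb P^6$, normal bundle $\mathcal O(8)^{\oplus5}$ | the same |
| $\deg\Pi$ | 12 | the same |
| $E^+$ | sextic spanning $\mathbb P^5$ | a plane conic |
| $N_{E^+/\mathbb P^5}$ | $\mathcal O(8)^{\oplus2}\oplus\mathcal O(9)^{\oplus2}$ | $\mathcal O(4)\oplus\mathcal O(2)^{\oplus3}$ |
| span of $\Pi$ | $\mathbb P^{12}$ | $\mathbb P^9$ |
| $\mathbb P^1\times\mathbb P^1\to\Pi$, of type $(1,6)$ | an isomorphism | the normalization, not injective |
| constant sections over $E^+$, $E^-$ | both map isomorphically | map with degrees 3 and 1 |

**Thus the theorem of [Z] cannot be proved as printed.** We prove the following corrected version. It has the same hypotheses and determines every object in the original statement.

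**Theorem.** *Let $V\subset\mathbb P^{12}$ be a Fano–Mukai fourfold of genus 10 and let $\tau\in\operatorname{Aut}(V)\setminus\operatorname{Aut}^0(V)$ be an involution.*

**(a)** *The element $\tau\in G$ is a central Weyl involution. Its fixed locus in $\mathbb P^{12}$ is $\mathbb P^5\sqcup\mathbb P^6$.*

**(b)** *We have $V^\tau=E^+\sqcup E^-$, where $E^+\subset\mathbb P^5$ is a smooth conic and $E^-\subset\mathbb P^6$ is a rational normal sextic. Moreover,*
$$N_{E^+/\mathbb P^5}=\mathcal O_{\mathbb P^1}(4)\oplus\mathcal O_{\mathbb P^1}(2)^{\oplus3},\qquad N_{E^-/\mathbb P^6}=\mathcal O_{\mathbb P^1}(8)^{\oplus5}.$$

**(c)** *There is a morphism $\varphi\colon E^-\to E^+$ of degree 3 such that the $\tau$-invariant lines on $V$ are exactly the lines joining $p\in E^-$ to $\varphi(p)$. They sweep out a scroll $\Pi$ of degree 12 spanning a $\mathbb P^9$.*

**(d)** *The normalization of $\Pi$ is a morphism $\nu\colon\mathbb P^1\times\mathbb P^1\to\Pi$ given by a linear system of type $(1,6)$. It maps the fibres of $\mathrm{pr}_1$ onto the rulings. It maps one constant section of $\mathrm{pr}_1$ isomorphically onto $E^-$, and another with degree 3 onto $E^+$. The singular locus of $\Pi$ is $E^+$.*

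Here "type $(1,6)$" means degree 1 on the fibres of $\mathrm{pr}_1$ and degree 6 on its constant sections.

The new content is the refutation, the corrected description of $E^+$ and $\Pi$, and the proof. The argument in [Z] uses Hilbert schemes of lines and cubic scrolls, auxiliary sextic scrolls, and specializations between the three types of $\operatorname{Aut}^0(V)$. Our proof, in Section 3, treats all $V$ at once. It uses only the two results quoted above and textbook facts.

The idea is to place $\tau$ *inside* a maximal torus, whereas [Z] uses a torus that $\tau$ inverts. The hyperplane then becomes a pair of binary cubics, from which everything can be read off. The decomposition (3) below is the classical one for Cartan's symmetric space $\mathrm G_2/\mathrm{SO}_4$. The tangent space argument in Step 3 is also standard; compare Richardson [Ri].

## 2. An independent refutation

This section does not use $\mathrm G_2$ and is not needed for the proof of the Theorem.

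**Proposition 1.** *Let $X$ be a smooth Fano fourfold with $-K_X=2H$. If the fixed locus of an involution $\tau$ of $X$ is a union of curves, then their total $H$-degree is 8.*

*Proof.* For an involution, the holomorphic Lefschetz formula [AS, Theorem 4.6] reads
$$\sum_q(-1)^q\operatorname{tr}\bigl(\tau\mid H^q(X,\mathcal O_X)\bigr)=\sum_E\int_E\frac{\operatorname{td}(E)}{\prod_j(1+e^{-x_j})}.$$
Here $E$ runs over the components of $X^\tau$, and the $x_j$ are the Chern roots of $N_{E/X}$. The left side is 1 by Kodaira vanishing. Each $N_{E/X}$ has rank 3, so $E$ contributes
$$\frac18\int_E\Bigl(1+\frac{c_1(E)}2\Bigr)\Bigl(1+\frac{c_1(N_{E/X})}2\Bigr)=\frac{-K_X\cdot E}{16}=\frac{H\cdot E}{8}.\qquad\square$$

Two sextics have total degree 12, so they cannot form $V^\tau$. A conic and a sextic have total degree 8, as required.

## 3. Proof of the Theorem

Put $\lambda=\kappa(h,\cdot)$. The tangent space at $x$ to the affine cone over $\Omega$ is $[\mathfrak g,x]$, and it contains $x$. The smoothness of the hyperplane section $V$ therefore means that
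$$\lambda([\mathfrak g,x])\neq0\quad\text{for every }[x]\in\Omega.\tag{1}$$

### Step 1. The involution

Since $\tau$ is semisimple, it lies in a maximal torus $T$. Write $e_\alpha$ for the root vectors of $T$. Take a long root $\theta$ and a short root $\sigma$ orthogonal to it. In the coordinates $(i,j)=(\langle\alpha,\theta^\vee\rangle,\langle\alpha,\sigma^\vee\rangle)$, the roots $\alpha$ of $\mathrm G_2$ are
$$\text{long: }(\pm2,0),\ (\pm1,\pm3);\qquad\text{short: }(0,\pm2),\ (\pm1,\pm1),\tag{2}$$
with independent signs.

The involution $\theta^\vee(-1)\in T$ multiplies $e_{(i,j)}$ by $(-1)^i$, so the only long root vectors it fixes are $e_{\pm\theta}$. Hence the three pairs $\pm\theta$ of long roots give three distinct involutions. These are all the involutions of $T\cong(\mathbb C^*)^2$, and $W$ permutes them transitively.

It follows that all involutions of $G$ are conjugate. In particular, $\tau$ is a central Weyl involution. We now choose $\theta$ so that $\tau=\theta^\vee(-1)$.

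The $\mathrm{SL}_2$-subgroups attached to $\theta$ and $\sigma$ commute. They give a homomorphism
$$K=\mathrm{SL}(A)\times\mathrm{SL}(B)\longrightarrow G,\qquad \dim A=\dim B=2,$$
whose image contains $T$ and which sends $(-1,1)$ to $\tau$. By the list of weights (2), the $(\pm1)$-eigenspaces of $\tau$ are the $K$-modules
$$\mathfrak g^+=\mathfrak{sl}(A)\oplus\mathfrak{sl}(B)=S^2A\oplus S^2B,\qquad \mathfrak g^-=A\otimes S^3B.\tag{3}$$
They have dimensions 6 and 8, and they are $\kappa$-orthogonal.

Let $a_\pm$ and $b_\pm$ be bases of $A$ and $B$ of weights $\pm1$. The long root vectors are $a_\pm^2$ and $a_\pm\otimes b_\pm^3$. Their $K$-orbits in $\Omega$ are
$$C=\{[a^2]\}\subset\mathbb P\mathfrak g^+,\qquad Q=\{[a\otimes b^3]\}\subset\mathbb P\mathfrak g^-,$$
where $a\in A$ and $b\in B$ run over the nonzero vectors. Here $C\cong\mathbb PA$ is a smooth conic and $Q\cong\mathbb PA\times\mathbb PB$.

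### Step 2. The hyperplane is a pair of coprime cubics

**Claim.** *We have $h\in\mathfrak g^-$.*

Since $\tau$ fixes $[h]$, the alternative is that $h=h_A+h_B\in\mathfrak{sl}(A)\oplus\mathfrak{sl}(B)$.

If $h_A$ is nilpotent, possibly zero, then it is a multiple of some $x=a^2\ne0$. Then $[x,h]=0$, so $\lambda([\mathfrak g,x])=\kappa([x,h],\mathfrak g)=0$. This contradicts (1).

Otherwise $h_A$ is semisimple, and its centralizer in $\mathrm{SL}(A)$ is a torus. This torus fixes $h$ and contains $-1$, so $\tau\in\operatorname{Aut}^0(V)$. This contradicts the hypothesis and proves the claim.

Thus $\lambda$ vanishes on $\mathfrak g^+$. The fixed locus of $\tau$ in $\mathbb P^{12}=\mathbb P(\ker\lambda)$ therefore consists of
$$\mathbb P^5=\mathbb P\mathfrak g^+\quad\text{and}\quad\mathbb P^6=\mathbb P(\mathfrak g^-\cap\ker\lambda).$$
This proves (a).

Fix an isomorphism $\Lambda^2A\cong\mathbb C$. Linear forms on $A\otimes S^3B$ correspond bijectively to homogeneous cubic maps $g\colon B\to A$, by the rule $a\otimes b^3\mapsto a\wedge g(b)$. Let $f$ be the cubic map corresponding to $\lambda$, so that
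$$\lambda(a\otimes b^3)=a\wedge f(b).\tag{4}$$

**Claim.** *We have $f(b)\ne0$ for all $b\neq0$.*

Suppose that $f(b)=0$, and complete $b$ to a basis $b,b'$. Choose $a\ne0$ with $a\wedge df_b(b')=0$, and put $x=a\otimes b^3$. The space $[\mathfrak g^+,x]$ is spanned by $A\otimes b^3$ and $a\otimes b^2b'$. By (4) and its derivative, $\lambda$ vanishes on both. It also vanishes on $[\mathfrak g^-,x]\subset\mathfrak g^+$. This contradicts (1) and proves the claim.

So the two components of $f$ are coprime binary cubics. They define a morphism $\bar f\colon\mathbb PB\to\mathbb PA$ of degree 3.

### Step 3. The fixed points

**Claim.** *We have $\Omega^\tau=C\sqcup Q$.*

The group $K$ acts on the smooth projective variety $\Omega^\tau$. For $p\in\Omega^\tau$, the surjection $\mathfrak g\to T_p\Omega$ is $\tau$-equivariant. It therefore maps $\mathfrak g^+=\operatorname{Lie}K$ onto $(T_p\Omega)^\tau=T_p(\Omega^\tau)$. Hence all $K$-orbits in $\Omega^\tau$ are open, and so they are also closed.

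By Borel's fixed point theorem, each of these orbits contains a $T$-fixed point. The $T$-fixed points of $\Omega$ form the $W$-orbit of $[e_\theta]$, so they are the six long root points. Their $K$-orbits are $C$ and $Q$, which proves the claim.

Now intersect with $\{\lambda=0\}$. Since $\lambda(\mathfrak g^+)=0$, formula (4) gives $V^\tau=E^+\sqcup E^-$, where
$$E^+=C,\qquad E^-=\{[f(b)\otimes b^3]:[b]\in\mathbb PB\}.\tag{5}$$

The curve $E^-\subset Q$ is the graph of $\bar f$. It is therefore smooth and rational, of degree $3+3=6$. The linear form attached to a cubic map $g$ vanishes on $E^-$ exactly when $f\wedge g=0$. Since the components of $f$ are coprime, this means that $g\in\mathbb Cf$. Hence $E^-$ spans $\mathbb P^6$ and is a rational normal sextic.

The conic $E^+\subset\mathbb P^5$ is a complete intersection of a quadric and three hyperplanes, which gives its normal bundle.

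The normal bundle of a rational normal sextic is classical, and we recall the computation. Identify the curve with $\{[b^6]\}\subset\mathbb P(S^6B)$. The fibre of $N\otimes\mathcal O_{\mathbb P^1}(-6)$ at $[b]$ is $S^6B/b^5B$. Let $\partial_b$ be the derivation of $S^\bullet B$ extending $b'\mapsto b\wedge b'$. The map $\partial_b^2\colon S^6B\to S^4B$ is surjective, has kernel $b^5B$, and is quadratic in $b$. Hence $N\otimes\mathcal O_{\mathbb P^1}(-6)\cong S^4B\otimes\mathcal O_{\mathbb P^1}(2)$. This proves (b).

### Step 4. The invariant lines

**Claim.** *The line joining $[a^2]\in C$ to $[a'\otimes b^3]\in Q$ lies on $\Omega$ if and only if $[a]=[a']$.*

Acting by $K$, we may assume that $[a]=[a_+]$, $[b]=[b_+]$, and $[a']=[a_+]$ or $[a_-]$. The two points are then $[e_\theta]$ and $[e_\beta]$, where $\theta=(2,0)$ and $\beta=(1,3)$ or $(-1,3)$ respectively.

In the first case $\gamma=\beta-\theta=(-1,3)$ is a root and $\beta+\gamma=(0,6)$ is not. Hence $\exp(t\operatorname{ad}e_\gamma)e_\theta=e_\theta+cte_\beta$ with $c\neq0$, and the line lies on $\Omega$.

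In the second case $\beta-\theta=(-3,3)$ is not a weight of $\mathfrak g$. Hence $e_\beta\notin[\mathfrak g,e_\theta]$, and the line is not even tangent to $\Omega$ at $[e_\theta]$. This proves the claim.

By (b), no line on $V$ is fixed pointwise. So a $\tau$-invariant line on $V$ is spanned by a vector of $\mathfrak g^+$ and a vector of $\mathfrak g^-$, that is, it joins a point of $E^+$ to a point of $E^-$. Conversely, every line joining $E^+$ to $E^-$ is invariant and lies in $\{\lambda=0\}$.

By (5) and the claim, the invariant lines on $V$ are exactly the lines
$$\ell_b=\mathbb P\bigl\langle f(b)^2,\ f(b)\otimes b^3\bigr\rangle,\qquad [b]\in\mathbb PB.$$
This proves the first sentence of (c), with $\varphi=\bar f$.

### Step 5. The scroll

The union $\Pi$ of the lines $\ell_b$ spans $\langle E^+,E^-\rangle$. This is the join of a plane and a disjoint $\mathbb P^6$, so it is a $\mathbb P^9$.

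The vectors $f(b)^2$ and $f(b)\otimes b^3$ are linearly independent for $b\ne0$, and both have degree 6 in $b$. So there is a surjective morphism
$$\nu\colon\mathbb PB\times\mathbb P^1\to\Pi,\qquad([b],[s:t])\longmapsto[\,s\,f(b)^2+t\,f(b)\otimes b^3\,].$$
The bundle $\nu^*\mathcal O(1)$ has type $(1,6)$. It is ample, so $\nu$ is finite. The section $\{s=0\}$ maps isomorphically onto $E^-$. The section $\{t=0\}=\nu^{-1}(E^+)$ maps onto $E^+$ by $\bar f$, with degree 3.

Over $\Pi\setminus E^+$ the morphism $\nu$ has a regular inverse. Indeed, projection from $\mathbb P\mathfrak g^+$ is a morphism $\Pi\setminus E^+\to E^-\cong\mathbb PB$, and it recovers $[b]$. Choose a representative $b$ locally, and scale the point so that its $\mathfrak g^-$-component is $f(b)\otimes b^3$. Its $\mathfrak g^+$-component is then $(s/t)f(b)^2$, which recovers $s/t$.

Thus $\nu$ is finite and birational, so it is the normalization, and
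$$\deg\Pi=(\nu^*\mathcal O(1))^2=2\cdot1\cdot6=12.$$
The surface $\Pi$ is smooth outside $E^+$. A general point of $E^+$ has three preimages under the normalization, so it is singular on $\Pi$. Since the singular locus is closed, it equals $E^+$. This completes the proof of (c) and (d). $\square$

## 4. Where the argument of [Z] fails

We use the numbering of the arXiv version. Proposition 2.10(i) of [Z] states that no two rulings of $\Pi$ meet. In fact three rulings pass through a general point of $E^+$.

That proposition is derived from the incidence rules in [Z, Proposition 1.2(f),(g)], which cannot hold as stated. There a line on $V$ is a point $(x,y)$ of the flag variety $\Sigma\subset\mathbb P^2\times(\mathbb P^2)^\vee$, where $x$ and $y$ are the two cubic scrolls having the line as a ruling. The rules imply that every line $(x',y')$ meeting the scroll $x$ satisfies $(x,y')\in\Sigma$.

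For two concurrent lines this gives $(x,y'),(x',y)\in\Sigma$, and hence $x=x'$ or $y=y'$. The two lines would then be rulings of a cubic cone with vertex at their common point. But exactly three lines pass through a general point of $V$ [Z, Proposition 1.1(c)], so such a point lies on two lines and is not the vertex of a cone.

## 5. Linearizability

The introduction of [Z] asks whether $\tau$ is birationally conjugate to a linear involution of $\mathbb P^4$. The same setup answers this question. For the analogous rationality problem over non-closed fields, see [KP].

**Proposition 2.** *There is a birational map $V\dashrightarrow\mathbb C^4$ that conjugates $\tau$ to $-\mathrm{id}$.*

*Proof.* Let $(e,u,e')$ be an $\mathfrak{sl}_2$-triple for the root $\theta$, with $[e,e']=u$. Let $\mathfrak g_i$ be the $i$-eigenspace of $\operatorname{ad}u$. Then $\mathfrak g_{-2}=\mathbb Ce'$ and $\mathfrak g_{-1}=a_-\otimes S^3B\cong\mathbb C^4$.

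The big Bruhat cell of $\Omega$ centred at $[e]$ is the image of the open embedding
$$\mathfrak g_{-1}\times\mathbb C\to\Omega,\qquad(y,t)\mapsto[\exp(\operatorname{ad}y)\exp(t\operatorname{ad}e')e]=[\exp(\operatorname{ad}y)(e-tu-t^2e')].$$
In these coordinates $\tau(y,t)=(-y,t)$. The $\mathfrak g^-$-component of the displayed vector is $[y,e]+\frac16(\operatorname{ad}y)^3e-ty$. So $V$ has the equation
$$t\,\lambda(y)=\lambda\bigl([y,e]+\tfrac16(\operatorname{ad}y)^3e\bigr).$$
By (4), $\lambda$ is nonzero on $\mathfrak g_{-1}$, because $\bar f$ is not constant. Hence $(y,t)\mapsto y$ maps a nonempty open subset of the irreducible variety $V$ isomorphically onto $\{y\in\mathfrak g_{-1}:\lambda(y)\ne0\}$. This map conjugates $\tau$ to $y\mapsto-y$. $\square$

## References

[AS] M. F. Atiyah and I. M. Singer, *The index of elliptic operators: III*, Ann. of Math. 87 (1968), 546–604.

[KP] A. Kuznetsov and Yu. Prokhorov, *Rationality of Mukai varieties over non-closed fields*, in: Rationality of Varieties, Progr. Math. 342, Birkhäuser, 2021.

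[Me] M. Mella, *Existence of good divisors on Mukai varieties*, J. Algebraic Geom. 8 (1999), 197–206.

[Mu] S. Mukai, *Biregular classification of Fano 3-folds and Fano manifolds of coindex 3*, Proc. Nat. Acad. Sci. U.S.A. 86 (1989), 3000–3002.

[PZ18] Yu. Prokhorov and M. Zaidenberg, *Fano–Mukai fourfolds of genus 10 as compactifications of $\mathbb C^4$*, Eur. J. Math. 4 (2018), 1197–1263.

[PZ22] Yu. Prokhorov and M. Zaidenberg, *Fano–Mukai fourfolds of genus 10 and their automorphism groups*, Eur. J. Math. 8 (2022), 561–572.

[Ri] R. W. Richardson, *On orbits of algebraic groups and Lie groups*, Bull. Austral. Math. Soc. 25 (1982), 1–28.

[Z] M. Zaidenberg, *Central Weyl involutions on Fano–Mukai fourfolds of genus 10*, Rend. Circ. Mat. Palermo (2) 72 (2023), no. 6, 3277 ff.; arXiv:2211.04948.
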